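# Stable oscillations and sharp thresholds in the noisy integrate-and-fire model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the inhibitory nonlinear noisy leaky integrate-and-fire equation with delay has periodic solutions, and we find the exact inhibition strength they require. Suppose the sum of the reset and firing potentials is nonnegative. Up to an explicit critical strength, every solution converges to equilibrium, whatever the delay. Beyond it, every large delay $d$ gives an exponentially orbitally stable solution of period $2d+c+o(1)$. For excitatory networks without delay, we prove that every solution blows up once the connectivity exceeds the threshold for the existence of equilibria. The blow-up proof adapts the moment method of Calvez and Meunier for a drift issued from the boundary.

## 1. Introduction

Fix $V_R<V_F$. The model describes a probability density $p(t,v)$ of membrane potentials $v<V_F$ and a firing rate $N(t)$:
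$$
p_t=p_{vv}+\big((v-\mu(t))p\big)_v+N(t)\delta_{V_R},\qquad p(t,V_F)=0,\qquad N(t)=-p_v(t,V_F), \tag{1}
$$
$$
\mu(t)=bN(t-d). \tag{2}
$$
Here $d\ge0$ is the delay and $b$ is the connectivity, which is inhibitory if $b<0$. Solutions are nonnegative and classical, with $N$ continuous and $p(t)\in\mathcal B=L^1((1+|v|)dv)$. They are global if $d>0$ [5]. If $d=0$ they exist as long as $N$ stays bounded [4].

Put $L=V_F-V_R$, $\bar V=(V_R+V_F)/2$, and
$$
T(y)=\int_0^\infty g(s)e^{-ys}\,ds,\qquad g(s)=e^{-s^2/2}\,\frac{e^{sV_F}-e^{sV_R}}s .
$$
For a constant input $\mu\equiv y$, the stationary rate of (1) is $1/T(y)$ [3]. Equilibria of (1)–(2) therefore correspond to fixed points of
$$f(x)=1/T(bx),$$
or equivalently to roots of $yT(y)=b$. For $b<0$ there is exactly one equilibrium $(p_*,N_*)$, and $|f'(N_*)|=yT'(y)/T(y)$ at $y=bN_*$.

Since $T$ is decreasing and log-convex, this ratio increases from $0$ to $\infty$ as $y$ decreases from $0$ to $-\infty$. So there is a unique $b_p<0$ at which $f'(N_*)=-1$, and $|f'(N_*)|>1$ exactly when $b<b_p$. We also set
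$$b_e=\sup_{y>0}yT(y).$$
Since $yT(y)\to g(0)=L$ as $y\to\infty$, we have $L\le b_e\le\sup g$. Equilibria exist for $b<b_e$ and do not exist for $b>b_e$.

### Previous results

Brunel and Hakim [2] introduced the model to explain oscillations in inhibitory networks. The existence of periodic solutions has remained open [5, 6, 9].

Cáceres, Cañizo and Ramos-Lora [6, §1] list the expected behaviour. It includes blow-up of all solutions for $b>b_e$ and $d=0$, global convergence for $b_p<b<0$ and every delay, and periodic behaviour with period about $2d$ for $b<b_p$ and large $d$. The best results known are as follows.

* **Oscillations.** The equilibrium is linearly unstable for $b<b_p$ and large $d$ [6]. Periodic solutions are known for an approximate reduced model [8]. For $0<V_R<V_F$, Rieutord and Salort [9] prove that solutions follow the iterates of $f$, as proposed in [7]. Their result holds in an averaged sense, on a fixed number of delay intervals, as $d\to\infty$.
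* **Convergence.** With delay, it is known for small $|b|$ [5, 6]. Without delay, Bhattacharya [10] proves it for all $b<0$.
* **Blow-up.** Concentrated data blow up when $b>0$ and $d=0$ [3]. Roux and Salort [11] prove that all solutions blow up if $V_F\le0$ and $b\ge L$, or if $V_F>0$ and $b$ is sufficiently large.

### New results

**Theorem A (stable oscillations).** *Let $V_R+V_F\ge0$ and $b<b_p$. Then $f$ has a unique two-cycle $N_-<N_+$, and there are $c,d_0,\varepsilon_0,\lambda,C>0$ such that the following holds for every $d\ge d_0$.*

*(i) Problem (1)–(2) has a periodic solution $(p_d,N_d)$ of least period $2P_d=2d+c+o(1)$. As $d\to\infty$, $N_d(P_ds)$ tends to $N_+$ for $0<s<1$ and to $N_-$ for $1<s<2$.*

*(ii) Suppose that a solution satisfies, for some $t_*$,*
$$\|p(0)-p_d(t_*)\|_{\mathcal B}+\sup_{-d\le t\le1}|N(t)-N_d(t+t_*)|\le\varepsilon\le\varepsilon_0 .$$
*Then there is $\xi$ with $|\xi-t_*|\le C\varepsilon$ such that, for $t\ge1$,*
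$$\|p(t)-p_d(t+\xi)\|_{\mathcal B}+|N(t)-N_d(t+\xi)|\le C\varepsilon e^{-\lambda t/d}.$$

**Theorem B (the threshold $b_p$ is sharp).** *Let $V_R+V_F\ge0$ and $b_p\le b<0$. For every $d>0$, every solution satisfies $N(t)\to N_*$ and $p(t)\to p_*$ in $\mathcal B$.*

**Theorem C (sharp blow-up threshold).** *Let $V_R<V_F$ be arbitrary, $d=0$ and $b>b_e$. Every solution blows up, at a time*
$$
t^*\le\frac b{b-b_e}\int\big(U(V_F)-U(v)\big)p(0,v)\,dv,\qquad U(x)=\int_0^\infty e^{-s^2/2}\,\frac{e^{sx}-1}s\,ds .
$$

The condition $V_R+V_F\ge0$ includes the range of [9] and the values $V_R=1$, $V_F=2$ used in the simulations of [6]. We do not treat inhibition when $V_R+V_F<0$, or delays $d<d_0$ when $b<b_p$. The stability in Theorem A is local.

### Method

Calvez and Meunier [1] study $n_t=n_{xx}+n(t,0)n_x$ on a half-line. Their drift is constant in space and generated at the boundary, so a moving frame removes it. Their first moment satisfies $J'=(1-M)n(t,0)$, where $M$ is the mass. Thus the unknown boundary term appears only with a coefficient of known sign, and this identifies the critical mass.

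We find a moment that plays this role for (1). It is taken in the moving frame and proves Theorem C. A second moment, against the spatial derivative of a dual solution, satisfies a similar identity. Its time derivative is $N$ times a nonnegative coefficient. This shows that *the firing rate is an increasing function of the whole input history* (Proposition 3), which is the basis of Theorems A and B.

Throughout, $\|\cdot\|$ is the supremum norm and $\tau_ah=h(\cdot+a)$.

## 2. The moment identity and Theorem C

For a test function $\phi(t,v)$ with bounded $\phi_v$ and $\phi_{vv}$, integration by parts in (1) gives
$$
\frac d{dt}\int\phi\,p=\int\big(\phi_t+\phi_{vv}+(\mu-v)\phi_v\big)p+N\big[\phi(t,V_R)-\phi(t,V_F)\big]. \tag{3}
$$

*Proof of Theorem C.* The function $U$ is increasing and convex, and
$$U''-xU'=1,\qquad U(V_F-y)-U(V_R-y)=T(y).$$
Let $Y'+Y=bN$ with $Y(0)=0$, so that $Y\ge0$. This is the Stefan frame of [4], also used in [10]. By (3),
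$$
\frac d{dt}\int U(v-Y)\,p=1-N\,T(Y)=1-\frac{(Y'+Y)T(Y)}b .
$$
The term containing $Y'$ is an exact derivative. Hence
$$
\mathcal J=\int U(v-Y)\,p+\frac1b\int_0^YT\qquad\text{satisfies}\qquad \mathcal J'=1-\frac{YT(Y)}b\ge1-\frac{b_e}b .
$$
On the other hand $\mathcal J\le\Theta(Y)$, where $\Theta(y)=U(V_F-y)+b^{-1}\int_0^yT$. Convexity gives $T(y)\le LU'(V_F-y)$, and $b>L$, so $\Theta'\le0$. Thus $\mathcal J\le U(V_F)$ as long as the solution exists. The bound on $t^*$ follows. ∎

## 3. The response to a prescribed input

Now let $\mu$ be a given continuous function. The solution of the linear problem (1) is the law of the diffusion
$$dX=(\mu-X)dt+\sqrt2\,dB,$$
which spikes and restarts at $V_R$ on reaching $V_F$ (see [12]). We write $S_\mu(t,s)$ for the evolution operator.

Take $\phi=e^v$ in (3). Since $(1+\mu-v)e^v\le e^\mu$,
$$
\int_s^{s+1}N\le C,\qquad\text{with $C$ depending only on $V_R$, $V_F$ and an upper bound for $\mu$.} \tag{4}
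$$

Let $\gamma$ be the standard Gaussian density. For $r=t-s>0$ put
$$
\sigma^2=1-e^{-2r},\qquad m=we^{-r}+\int_s^te^{-(t-t')}\mu(t')\,dt',\qquad z=\frac{V_F-m}\sigma,
$$
$$
\Gamma(t,v;s,w)=\sigma^{-1}\gamma\big((v-m)/\sigma\big),\qquad k(t,s,w)=2\sigma^{-2}z\gamma(z).
$$
The solution with $p(0)=q$ obeys the Duhamel and Volterra formulas
$$
p(t,v)=\int\Gamma(t,v;0,w)q(w)\,dw+\int_0^t\big[\Gamma(t,v;s,V_R)-\Gamma(t,v;s,V_F)\big]N(s)\,ds, \tag{5}
$$
$$
N(t)=\int k(t,0,w)q(w)\,dw+\int_0^t\big[k(t,s,V_R)-k(t,s,V_F)\big]N(s)\,ds. \tag{6}
$$
These are the formulas of [4, §3] and [5, §3], written in the original variables.

**Lemma 1.** *If $\bar V\ge0$ and $\mu\le0$, then $N(t)\le C_*$ for $t\ge1$, where $C_*$ depends only on $V_R$ and $V_F$.*

*Proof.* Use (6) starting from time $t-1$. The first term is bounded. Since $V_F>0$ and $m\le we^{-r}$, we have $k(t,s,V_F)\ge0$. For $w=V_R$ we have $V_F-m\ge\min(L,V_F)$, so $k=2z^3\gamma(z)/(V_F-m)^2\le C$. Conclude with (4). ∎

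We use Harris's theorem in the following form [13].

> Let $\Pi$ be a Markov kernel and $V\ge0$, with $\Pi V\le\lambda_0V+K_0$ and $\lambda_0<1$. Suppose that $\Pi(x,\cdot)\ge\alpha\nu_0$ on $\{V\le R\}$, where $\nu_0$ is a probability measure, $\alpha>0$ and $R>2K_0/(1-\lambda_0)$. Then there are $\beta>0$ and $\theta<1$, depending only on these constants, such that $\Pi$ contracts signed measures $\nu$ of mass zero by the factor $\theta$ in the norm $\int(1+\beta V)\,d|\nu|$. There is an invariant probability $\pi$, and $|\Pi^jh-\pi(h)|\le C\theta^j(1+V)\,\|h/(1+V)\|$.

Harris's theorem was applied to (1) in [9]. We also need smooth dependence on the input.

**Proposition 2.** *For each $\mu\in C_b(\mathbb R)$, equation (1) has a unique probability solution $p^\mu$ that is defined for all $t\in\mathbb R$ and bounded in $\mathcal B$. Denote its firing rate by $\mathcal R(\mu)$. The map $\mathcal R:C_b\to C_b$ is $C^2$ and commutes with translations.*

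*For every $M$ there are $C,\kappa>0$ such that the following holds for $\|\mu\|\le M$. Put*
$$|h|_t=\sup_{s\le t}e^{-\kappa(t-s)}|h(s)|.$$
*Then, for $i=0,1,2$,*
$$
\|D^i\mathcal R(\mu)(h_1,\dots,h_i)\|_{C^{1/2}[t-1,t]}+\|D^i_\mu p^\mu(t)(h_1,\dots,h_i)\|_{\mathcal B}\le C\prod_{l\le i}|h_l|_t . \tag{7}
$$
*Any solution on $[0,\infty)$ with input $\mu$ satisfies*
$$
\|p(t)-p^\mu(t)\|_{\mathcal B}+|N(t)-\mathcal R(\mu)(t)|\le Ce^{-\kappa t}\|p(0)-p^\mu(0)\|_{\mathcal B},\qquad t\ge1. \tag{8}
$$

*Proof. Step 1: times $t\le2$.* The input enters the kernels only through $m$. The dependence is affine, with derivative of norm at most $r$. Also $\sigma\asymp\sqrt r$ and $V_F-m=(V_F-w)e^{-r}+O(r)$.

Let $K(t,s)$ be the bracket in (6), and let $\delta=V_F-w$. The preceding facts give
$$
|K|\le Cr^{-1/2},\qquad|\partial_tK|\le Cr^{-3/2},\qquad|k|\le C(\delta r^{-3/2}+r^{-1/2})e^{-\delta^2/(Cr)} .
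$$
The same bounds hold for $\mu$-derivatives of any fixed order.

Let $\mathcal E$ be the space of functions on $(0,2]$ with norm $\|a\|_{L^1}+\sup t|a(t)|$. The first term of (6) has norm at most $C\|q\|_{L^1}$ in $\mathcal E$ and at most $C\|q\|_{\mathcal B}$ in $C^1[1,2]$.

The Neumann series bounds the resolvent kernel of $K$ by $Cr^{-1/2}$. Splitting integrals at $s=t/2$ then shows that $I-K$ has a bounded inverse on $\mathcal E$, and that $K$ maps $\mathcal E$ into $C^{1/2}[1,2]$.

Hence the operator $q\mapsto N|_{[1,2]}$ from $\mathcal B$ to $C^{1/2}$ depends smoothly on $\mu$, with derivatives bounded for $\|\mu\|\le M$. By (5), the same is true of $S_\mu(t,0)$ on $\mathcal B$. Formula (5) also gives $\sup_vp(\tfrac12,v)\le C\|q\|_{L^1}$.

*Step 2: contraction.* Apply Harris's theorem to $S_\mu(1,0)$ with $V=V_F-v$. By (3),
$$\frac d{dt}\int Vp=-\int Vp+V_F-\mu+LN.$$
With (4), this gives the Lyapunov condition.

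Start the process in $\{V\le R\}$. By the density and moment bounds, at time $1/2$ it lies with probability at least $1/2$ in a fixed compact interval $I\subset(-\infty,V_F)$. The diffusion killed at $V_F$ has a transition density over time $1/2$ that is bounded below on $I\times I$. This bound is uniform in $\|\mu\|\le M$, by the parabolic Harnack inequality. This gives the minorization.

So all the operators $S_\mu(s+1,s)$ contract mass-zero elements by a common factor $\theta<1$, in a common equivalent norm on $\mathcal B$.

*Step 3.* Fix a probability density $q\in\mathcal B$ and set
$$
p^\mu(t)=\lim_{s\to-\infty}S_\mu(t,s)q=q+\sum_{j\ge0}S_\mu(t,t-j)\big[S_\mu(t-j,t-j-1)q-q\big].
$$
The brackets have mass zero, and $\mu$-derivatives of one-step operators take values of mass zero. So the $i$-th derivative of the $j$-th term is at most
$$C(1+j)^i\theta^j\prod_l\sup_{[t-j-1,t]}|h_l|.$$
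Choose $\kappa$ with $\theta e^{2\kappa}<1$ and sum over $j$. Step 1, started from $p^\mu(t-2)$, then completes (7). Uniqueness and (8) follow from Steps 1 and 2. ∎

We use two consequences of (7) repeatedly. First, $\mathcal R$ is causal. Second, $\mathcal R(\mu)$ and $D\mathcal R(\mu)h$ are continuous under bounded, locally uniform convergence of $\mu$ and $h$.

## 4. A comparison principle for firing rates

From now on $\bar V\ge0$.

**Proposition 3.** *If $\mu\in C_b$ and $\mu\le0$, then $D\mathcal R(\mu)$ is a positive operator. Consequently*
$$\mu_1\le\mu_2\le0\quad\Longrightarrow\quad\mathcal R(\mu_1)\le\mathcal R(\mu_2).$$
*If $\mu$ is also Hölder continuous, there is a continuous function $H(t,s)>0$ on $\{s<t\}$ such that*
$$
D\mathcal R(\mu)h\,(t)\ge\int_{-\infty}^tH(t,s)h(s)\,ds\qquad\text{for all }h\ge0. \tag{9}
$$

*Proof.* By mollification it suffices to treat Hölder $\mu$. Fix $t_1$ and $0\le\zeta\in C_c^\infty((t_1,\infty))$. Let $u(s,v)$ be the expected sum of $\zeta$ over the spike times of the process started at $(s,v)$. It is bounded by (4) and vanishes for large $s$. By the strong Markov property,
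$$
u_s+u_{vv}+(\mu-v)u_v=0,\qquad u(s,V_F)=u(s,V_R)+\zeta(s).
$$
Interior Schauder estimates give $u(\cdot,V_R)\in C^{1+\alpha}$. Boundary estimates then give $u\in C^{1,2}$ up to $V_F$. The derivatives $u_v$ and $u_{vv}$ are bounded on bounded time intervals, because the equation is a time-changed heat equation in the variable $e^sv-\int_0^se^r\mu(r)\,dr$.

*Step 1: $u_v\ge0$ for $v\le\bar V$.* We use reflection coupling [14]. Start two neurons at $v_1<v_2\le\bar V$. Drive them by opposite Brownian motions until they meet, and let them move together afterwards.

Before they meet, their sum $\Sigma$ satisfies $\Sigma'=2\mu-\Sigma\le-\Sigma$ between spikes, and it jumps down at spikes. Since $\bar V\ge0$, it stays at most $2\bar V=V_R+V_F$.

So when the upper neuron reaches $V_F$, the lower one is at or below $V_R$, and the reset preserves their order. The lower neuron therefore does not spike before they meet. Its spikes are a subset of those of the upper neuron, and $u(s,v_1)\le u(s,v_2)$.

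*Step 2: the boundary coefficient.* For $0\le x\le\ell:=L/2$, put
$$\Delta(s,x)=u(s,\bar V+x)-u(s,\bar V-x).$$
Then $\Delta(s,0)=0$, $\Delta(s,\ell)=\zeta(s)$, and
$$
\Delta_s+\Delta_{xx}+(\mu-\bar V-x)\Delta_x=2(\mu-\bar V)\,u_v(s,\bar V-x)\le0 .
$$
Let $G(s,x;t,y)$ be the Dirichlet Green function on $(0,\ell)$ of the operator on the left. The maximum principle gives
$$\Delta(s,x)\ge-\int_s^\infty G_y(s,x;t,\ell)\,\zeta(t)\,dt.$$
For $s\le t_1$ both sides vanish at $x=\ell$, so we may compare their derivatives there.

Put $\varpi(s,t)=G_{xy}(s,\ell;t,\ell)$. It is continuous and positive for $s<t$, by the Chapman–Kolmogorov identity and Hopf's lemma in each variable. Since $\Delta_x(s,\ell)=u_v(s,V_F)+u_v(s,V_R)$, we obtain, for $s\le t_1$,
$$
u_v(s,V_R)-u_v(s,V_F)=2u_v(s,V_R)-\Delta_x(s,\ell)\ge\int\varpi(s,t)\zeta(t)\,dt\ge0. \tag{10}
$$

*Step 3: the moment.* The function $e^{-s}u_v$ solves the same backward equation as $u$. So by (3), for any solution $p$ with input $\mu$, the moment $J(s)=\int u_v\,p$ satisfies
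$$
(e^{-s}J)'=e^{-s}N(s)\big[u_v(s,V_R)-u_v(s,V_F)\big]. \tag{11}
$$
Start $p$ at time $s_0$ from a fixed density supported in $v<\bar V$. Then $J(s_0)\ge0$ by Step 1, and so $J\ge0$ on $[s_0,t_1]$. Letting $s_0\to-\infty$ gives $J\ge0$ on $(-\infty,t_1]$ for $p=p^\mu$.

Now integrate (11) over $[s-1,s]$ and use (10). For $s\le t_1$ this gives
$$
\int u_v\,p^\mu(s)\ge\int H(t,s)\zeta(t)\,dt,\qquad H(t,s):=\int_{s-1}^s\mathcal R(\mu)(r)\,\varpi(r,t)\,dr .
$$
Here $H>0$, because a spike has positive probability in every time interval.

*Step 4: duality.* Let $h\ge0$ have compact support in $(-\infty,t_1)$. Apply (3) with $\phi=u$ to $p^{\mu+\varepsilon h}$ and to $p^\mu$, which agree in the far past. This gives
$$
\int\zeta\,\big[\mathcal R(\mu+\varepsilon h)-\mathcal R(\mu)\big]\,dt=\varepsilon\int h(s)\int u_v\,p^{\mu+\varepsilon h}\,dv\,ds .
$$
Divide by $\varepsilon$ and let $\varepsilon\to0$. Since $\zeta$ and $t_1$ are arbitrary, (9) holds whenever $h$ has compact support in $(-\infty,t)$.

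For general $h\ge0$, use cutoffs. The far past is negligible by (7). A piece supported in $[t-\delta,\infty)$ contributes $O(\delta^{1/2})$ at time $t$, by causality and the Hölder bound in (7). ∎

From now on $b<0$, and we put
$$\Phi(n)=\mathcal R(bn).$$
This map reverses the order of nonnegative functions and acts as $f$ on constants.

## 5. The static map and Theorem B

Put $\varphi=f\circ f$. The dichotomy below appears in [7]. We prove the precise form we need, using the Schwarzian derivative as in [15].

**Lemma 4.** *If $b_p\le b<0$, then $N_*$ is the only fixed point of $\varphi$. If $b<b_p$, there are exactly three, $N_-<N_*<N_+$. In that case $f(N_\pm)=N_\mp$ and*
$$\varphi'(N_*)>1>\rho:=\varphi'(N_\pm).$$

*Proof.* For $y\le0$, let $g_y(s)=g(s)e^{-ys}$ and $m_j=\int s^jg_y=(-1)^jT^{(j)}(y)$. Choose $a,\beta>0$ so that $ae^{-\beta s}$ has the same moments $m_1$ and $m_2$. Its third moment is then $3m_2^2/(2m_1)$. We have
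$$
(\log g_y+\beta s)'=\beta-y+\bar V-s+\ell\,\Lambda(\ell s),\qquad\Lambda(x)=\coth x-1/x .
$$
The function $\Lambda$ is concave on $(0,\infty)$, by the classical inequality $(\sinh x/x)^3>\cosh x$. So the derivative above is concave, is positive at $0$, and tends to $-\infty$. It therefore changes sign exactly once.

It follows that $g_y-ae^{-\beta s}$ is positive exactly on one bounded interval $(s_1,s_2)$. Integrating it against $s(s-s_1)(s-s_2)$ gives $m_3<3m_2^2/(2m_1)$. This says that $T$ has negative Schwarzian derivative on $y\le0$.

Hence $f$ and $\varphi$ have negative Schwarzian derivative on $[0,\infty)$, so $(\varphi')^{-1/2}$ is strictly convex. In particular $\varphi'=1$ at no more than two points, and $\varphi$ has at most three fixed points.

Fixed points other than $N_*$ come in pairs, one on each side of $N_*$. If there is such a pair, Rolle's theorem and strict convexity give $\varphi'(N_*)>1>\varphi'(N_\pm)$. Conversely, if $\varphi'(N_*)>1$, the bounded map $\varphi$ has a fixed point above $N_*$. ∎

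*Proof of Theorem B.* We use a small-gain argument as in [16]. By Lemma 1, $N$ is bounded. Extend it by a constant to $t<-d$. By (8),
$$N(t)-\Phi(N)(t-d)\to0.$$
Let $\underline N$ and $\overline N$ be the lower and upper limits of $N$, and let $n$ be the truncation of $N$ to $[\underline N,\overline N]$. Then $|N-n|_t\to0$. Proposition 3 gives $f(\overline N)\le\Phi(n)\le f(\underline N)$. By (7),
$$f(\overline N)\le\underline N\le\overline N\le f(\underline N).$$
Hence $\overline N\le\varphi(\overline N)$ and $\underline N\ge\varphi(\underline N)$.

By Lemma 4, $\varphi(x)-x$ has the sign of $N_*-x$. So $\overline N\le N_*\le\underline N$, that is, $N\to N_*$. Convergence of $p$ follows from (7) and (8). ∎

## 6. The transition layer

For the rest of the paper $b<b_p$. We apply Proposition 2 with $M=|b|\max(C_*,N_++1)$. The map $F=\Phi\circ\Phi$ preserves order, monotonicity in time, and the range $[N_-,N_+]$.

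As for scalar delay equations [17], we build the square wave from transition layers. The exclusion of two half-fronts in the next proof is a counter-propagation argument in the spirit of [18].

**Lemma 5.** *There are $c>0$ and a nondecreasing $W$ with $W(\pm\infty)=N_\pm$ and $W=\tau_cF(W)$.*

*Proof.* Write $Q_c=\tau_cF$ and $\psi(t)=\min(1,\max(0,t))$. By (7) and (9),
$$DF(N_*)h\,(t)=\varphi'(N_*)\int h(t-r)\,\nu(dr),$$
where $\nu$ is a nondegenerate probability measure on $[0,\infty)$ with an exponential tail. Let $\bar r$ be its mean.

*Step 1: half-fronts.* Let $u\not\equiv N_*$ be continuous and nondecreasing, with values in $[N_-,N_+]$. We claim:

(a) if $u(-\infty)=N_*$ and $u\ge Q_cu$, then $c<\bar r$;

(b) if $u(+\infty)=N_*$ and $u\le Q_cu$, then $c>\bar r$.

For (a), suppose $c\ge\bar r$. Let $\Sigma_j$ be a sum of $j$ independent variables of law $\nu$. By the central limit theorem, for some large $j$,
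$$DQ_c^j(N_*)\psi\,(0)\ge\varphi'(N_*)^j\,\mathbb P(\Sigma_j\le jc-1)\ge2.$$
For small $\varepsilon>0$, translate $u$ so that $u(0)=N_*+\varepsilon$. Then $u\ge N_*+\varepsilon\psi$, and
$$N_*+\varepsilon=u(0)\ge Q_c^j(N_*+\varepsilon\psi)(0)\ge N_*+2\varepsilon-o(\varepsilon).$$
This is a contradiction. Claim (b) follows in the same way, using $N_*-\varepsilon\psi(-\cdot)$.

*Step 2: a truncated problem.* Fix $x_-\in(N_-,N_*)$ and $x_+\in(N_*,N_+)$, so that $\varphi(x_-)<x_-$ and $\varphi(x_+)>x_+$. Let $u$ be nondecreasing with values in $[N_-,N_+]$, and let $u(a^\pm)=x_\pm$. Causality, comparison and (7) give
$$
Q_0u(a^-)\le\varphi(x_-)<u(a^-),\qquad Q_{c_0}u(a^+)\ge\varphi(x_+)-Ce^{-\kappa c_0}>u(a^+), \tag{12}
$$
for a large $c_0$ independent of $u$. For $k\ge1$, put
$$\alpha_k=N_-+(N_+-N_-)\psi(\cdot-k),\qquad\beta_k=N_-+(N_+-N_-)\psi(\cdot+k+1).$$
Consider pairs $(u,c)$, where $u$ is continuous and nondecreasing, $\alpha_k\le u\le\beta_k$, and $0\le c\le c_0$. The map
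$$
(u,c)\mapsto\Big(\max\big(\alpha_k,\min(\beta_k,Q_cu)\big),\ \operatorname{proj}_{[0,c_0]}\big(c+N_*-u(0)\big)\Big)
$$
sends this convex set into itself. It is continuous and compact by (7). Schauder's theorem gives a fixed point $(u_k,c_k)$, and
$$
u_k\le Q_{c_k}u_k\ \text{ on }(-\infty,k],\qquad u_k\ge Q_{c_k}u_k\ \text{ on }[-k,\infty). \tag{13}
$$
Choose $a_k^\pm\in[-k-1,k+1]$ with $u_k(a_k^\pm)=x_\pm$.

If $u_k(0)>N_*$, then $c_k=0$ and $a_k^-<0$. If $u_k(0)<N_*$, then $c_k=c_0$ and $a_k^+>0$. In both cases (12) contradicts (13). So $u_k(0)=N_*$ and $a_k^-<0<a_k^+$.

*Step 3: the limit.* The $u_k$ are equicontinuous. Along a subsequence, $c_k\to c$ and $u_k(\cdot+a_k^\pm)\to u^\pm$ locally uniformly.

Suppose $a_k^+-a_k^-\to\infty$. By (13), $u^-\le Q_cu^-$ everywhere, with equality on $[1,\infty)$. So $u^-(+\infty)$ is a fixed point of $\varphi$ in $[x_-,x_+]$, and hence equals $N_*$. Then (b) gives $c>\bar r$. Symmetrically, (a) applied to $u^+$ gives $c<\bar r$, a contradiction.

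Thus $a_k^\pm$ are bounded along a subsequence. A limit $W$ of $u_k$ solves $W=Q_cW$. Its limits at $\pm\infty$ are fixed points of $\varphi$ outside $(x_-,x_+)$, so they equal $N_\pm$. Finally $c>0$ by (12). ∎

Let $A=\tau_cDF(W)$. This is a positive operator. By (9), its kernel dominates a function that is bounded below by a positive constant on each compact subset of $\{s<t+c\}$.

**Lemma 6.** *The derivative $W'$ exists, is positive and uniformly $C^{1/2}$, and tends to $0$ at $\pm\infty$. It satisfies $AW'=W'$. There are a bounded linear functional $\omega$ on $C_b$ and $\theta<1$ such that*
$$
\|A^jz-\omega(z)W'\|\le C\theta^j\|z\| . \tag{14}
$$

*Proof.* We have $A1(t)\to\rho<1$ as $t\to\pm\infty$. So $A1\le\rho_1<1$ outside some compact interval $I$.

For $\varepsilon\downarrow0$, the functions $z_\varepsilon=(\tau_\varepsilon W-W)/\|\tau_\varepsilon W-W\|$ satisfy $\|z_\varepsilon-Az_\varepsilon\|\to0$. They therefore attain their maximum $1$ in $I$. By (7), a subsequence converges locally uniformly to some $e=Ae\ge0$ with $e\ne0$.

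Integrating $z_\varepsilon$ over intervals shows that $W(t)-W(s)$ is a fixed positive multiple of $\int_s^te$. So $W'$ exists and $W'=AW'$. It is uniformly $C^{1/2}$ by (7). It is also integrable, so it tends to $0$ at infinity. If $W'(s)>0$, then $W'>0$ on $(s-c,\infty)$. Hence $W'>0$ everywhere.

Now $\Pi h=A(W'h)/W'$ is a Markov kernel. The function $V=1/W'$ has compact sublevel sets and satisfies
$$\Pi V=(A1)V\le\rho_1V+C.$$
The lower bound on the kernel of $A$ gives a minorization on every compact set. Harris's theorem, applied to $h=z/W'$, gives (14). ∎

Note that (14) implies $\omega(W')=1$ and $\omega\circ A=\omega$.

## 7. Proof of Theorem A(i)

Put $\Psi=\tau_{c/2}\Phi$. Let $W_j=W$ for even $j$ and $W_j=\Psi(W)$ for odd $j$, and let $A_j=D\Psi(W_j)$. Then
$$\Psi(W_j)=W_{j+1},\qquad A_jW_j'=W_{j+1}',\qquad A=A_1A_0,$$
and $W_1$ decreases from $N_+$ to $N_-$.

We seek a positive $2P$-periodic solution of $n=\tau_{-d}\Phi(n)$. Equivalently,
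$$
n=\tau_{\eta-P}\Psi(n),\qquad P=d+c/2+\eta . \tag{15}
$$
Given such an $n$, the density $p^\mu$ with $\mu=bn(\cdot-d)$ solves (1)–(2). It is periodic by the uniqueness in Proposition 2.

**An approximate solution.** Choose a smooth $\chi\ge0$, supported in $[-2/3,2/3]$, with $\sum_j\chi(\cdot-j)=1$. Define
$$
n_P(t)=\sum_{j\in\mathbb Z}\chi(t/P-j)\,W_j(t-jP),\qquad B_P=\tau_{-P}D\Psi(n_P).
$$
Let $P\to\infty$ and let $t_P$ be any sequence of times. Along a subsequence, one of two cases occurs.

* *Layer:* $t_P$ stays within a bounded distance of $P\mathbb Z$. Here $n_P(\cdot+jP)\to W_j$ in $C^1_{\rm loc}$.
* *Plateau:* $\operatorname{dist}(t_P,P\mathbb Z)\to\infty$. Here $n_P(\cdot+t_P-iP)$ tends in $C^1_{\rm loc}$ to $N_+$ and $N_-$, alternately in $i$. The local limit of $B_P^2$ is $D\Psi(N_\mp)D\Psi(N_\pm)$. This operator is positive, so its norm is $\rho<1$.

Checking both cases gives
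$$
\varepsilon_P:=\|\tau_{-P}\Psi(n_P)-n_P\|\to0,\qquad\|B_Pn_P'-n_P'\|\to0. \tag{16}
$$

Let $X_P$ be the space of continuous $2P$-periodic functions.

**Lemma 7.** *For large $P$, the operator*
$$\mathcal L_P(z,\eta)=\big(z-B_Pz-\eta n_P',\ z(0)\big)$$
*is invertible on $X_P\times\mathbb R$, and its inverse is bounded uniformly in $P$.*

*Proof.* The operator is a compact perturbation of the identity, so a uniform lower bound suffices. Suppose instead that $P\to\infty$, $\|z_P\|+|\eta_P|=1$ and $\mathcal L_P(z_P,\eta_P)\to0$.

By (7), the $z_P$ are equicontinuous up to an error tending to $0$. Along a subsequence, $\eta_P\to\eta$, and $z_P\to z_0$ and $z_P(\cdot+P)\to z_1$ locally uniformly. The limits satisfy
$$z_0=A_1z_1+\eta W_0',\qquad z_1=A_0z_0+\eta W_1',\qquad z_0(0)=0.$$
So $z_0=Az_0+2\eta W'$. Applying $\omega$ gives $\eta=0$, and then (14) gives $z_0=\omega(z_0)W'$. Since $W'(0)>0$, we get $z_0=z_1=0$.

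Thus $\|z_P\|\to1$, and the maximum points of $|z_P|$ fall under the plateau case. A local limit $z$ at those points satisfies $1=\|z\|\le\rho\|z\|$, a contradiction. ∎

**The correction.** Put $n=n_P+z$ and write
$$\tau_{\eta-P}\Psi(n_P+z)=n_P+\eta n_P'+B_Pz+E_P(z,\eta).$$
The functions $n_P'$ are bounded in $C^{1/2}$. Together with (7), this gives
$$\|E_P(z,\eta)\|\le\varepsilon_P+C\big(\|z\|^2+|\eta|^{1/2}\|z\|+|\eta|^{3/2}\big).$$
Fix a large $d$, and identify the spaces $X_P$ with one another by rescaling time. Consider the map
$$
(z,\eta)\mapsto\mathcal L_P^{-1}\big(E_P(z,\eta),0\big),\qquad P=d+c/2+\eta .
$$
By Lemma 7 and (16), it preserves a ball of radius $\delta_d$, where we may take $\delta_d\to0$ as $d\to\infty$.

The map is continuous, because $\mathcal L_P$ is strongly continuous in $P$ and has a uniformly bounded inverse. It is also compact. Indeed $E_P$ is bounded in $C^{1/2}$, and an image point $(\tilde z,\tilde\eta)$ satisfies $\tilde z=B_P\tilde z+\tilde\eta n_P'+E_P$.

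Schauder's theorem gives a solution $N_d$ of (15), with
$$
2P=2d+c+o(1),\qquad\|N_d-n_P\|\to0 . \tag{17}
$$
Positivity, minimality of the period and the square-wave limit follow from (17). ∎

## 8. Proof of Theorem A(ii)

Write $P=P_d$.

**Step 1: translations.** We claim that
$$
\big\|(\tau_\xi N_d-N_d)/\xi-n_P'\big\|\to0\qquad\text{as }d\to\infty,\ \xi\to0. \tag{18}
$$
Let $a=\|\tau_\xi N_d-N_d\|$, which tends to $0$ by (7). Put $e=(\tau_\xi N_d-N_d)/a$. By (15), (17) and (7), $\|e-B_Pe\|\to0$.

Set $\beta=e(0)/W'(0)$. Lemma 7 and (16) give $\|e-\beta n_P'\|\to0$. Since $\|e\|=1$, the number $\beta$ stays away from $0$. Integrating over $[0,1]$ gives $\xi/a=\beta+o(1)$, and (18) follows. In particular, the $N_d$ are uniformly Lipschitz for large $d$.

**Step 2: contraction modulo translations.** Put
$$[z]_t=\sup_{s\le t}2^{-(t-s)/P}|z(s)|.$$
For large $d$ we have $|z|_t\le[z]_t$. Let $n\in C_b$ with $\|bn\|\le M$. Call $n$ *$\varepsilon$-close to $N_d$ at $t_0$* if
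$$
[n-N_d]_{t_0}\le\varepsilon\qquad\text{and}\qquad|n(t)-\Phi(n)(t-d)|\le\varepsilon e^{-\kappa(t-t_0)}\quad(t\ge t_0).
$$
In that case $|n-N_d|(t)\le\varepsilon+C[n-N_d]_{t-d}$ for $t\ge t_0$. By induction over intervals of length $d$,
$$
[n-N_d]_t\le C^{1+(t-t_0)/P}\,\varepsilon\qquad(t\ge t_0), \tag{19}
$$
with $C$ independent of $d$.

*Claim.* There are $m$ and $C_1$ such that the following holds for all large $d$ and small $\varepsilon$. If $n$ is $\varepsilon$-close to $N_d$ at $t_0$, then it is $\varepsilon/2$-close to $\tau_\xi N_d$ at $t_0+mP$, for some $|\xi|\le C_1\varepsilon$.

By periodicity we may take $t_0\in[-3P,-P]$. Consider any sequence of such configurations with $d\to\infty$ and $\varepsilon\to0$. It suffices to prove the conclusion along a subsequence, with $m$ and $C_1$ independent of the sequence. Below, $C$ does not depend on $m$.

Put $z=(n-N_d)/\varepsilon$. By (19), $[z]_P\le C$, and $[z]_{(m+1)P}$ is bounded for fixed $m$. By (7) and (17),
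$$
z=B_Pz+o(1)\qquad\text{uniformly on }[-P/2,(m+1)P]. \tag{20}
$$
Along a subsequence, $z(\cdot+jP)\to z_j$ locally uniformly for $0\le j\le m$. The limits satisfy $\|z_0\|\le C$ and $z_{j+1}=A_jz_j$. By (14), there is $\vartheta<1$, which we take to be at least $\max(1/2,\sqrt\rho)$, such that
$$\|z_j-\omega(z_0)W_j'\|\le C\vartheta^j. \tag{21}$$

Choose $\xi=\varepsilon\,\omega(z_0)$, so that $|\xi|\le C_1\varepsilon$. By (18),
$$y:=(n-\tau_\xi N_d)/\varepsilon=z-\omega(z_0)n_P'+o(1)$$
uniformly. For $0\le j<m$ and any sequence of times $t\in[jP,(j+1)P]$, we have
$$\limsup|y(t)|\le C\vartheta^j.$$
In the layer case this is (21). In the plateau case $n_P'(t)\to0$, and we iterate (20) $j$ times, back to $[0,P]$. There $|z|\le C$, and every two steps gain a factor $\rho$ in the limit.

Since also $[y]_0\le C$, we obtain
$$\limsup\,[y]_{t_0+mP}\le C\max_{0\le j\le m}2^{j-m}\vartheta^j\le C\vartheta^m.$$
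Choose $m\ge4$ with $C\vartheta^m<1/2$. The second condition in the definition of closeness holds because $e^{-\kappa mP}\le1/2$. This proves the claim.

**Step 3: conclusion.** Let $(p,N)$ be as in Theorem A(ii). Extend $N$ to a function $n$ on $\mathbb R$ by keeping $n-\tau_{t_*}N_d$ constant on $(-\infty,-d]$. By Lemma 1, $\|bn\|\le M$.

Put $\mu=bn(\cdot-d)$. By (7), $\|p(0)-p^\mu(0)\|_{\mathcal B}\le C\varepsilon$. Then (8) shows that $n$ is $C\varepsilon$-close to $\tau_{t_*}N_d$ at time $1$.

The claim applies equally to translates of $N_d$, so we may iterate it. The successive phase corrections are $O(2^{-k}\varepsilon)$. The phases therefore converge to some $\xi=t_*+O(\varepsilon)$. By (19) and the Lipschitz bound on $N_d$,
$$[n-\tau_\xi N_d]_t\le C\varepsilon\,2^{-t/(mP)}\qquad(t\ge1).$$
The corresponding estimate for $p$ follows from (7) and (8). Since $P/d\to1$, this proves Theorem A(ii). ∎
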